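# Approximation Algorithms and Hardness for Scheduling Precedence-Constrained Jobs with Non-uniform Communication Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study precedence-constrained scheduling on identical machines when results sent between machines arrive with a delay. Polylogarithmic approximations are known if all delays are equal, and it has been open whether they extend to non-uniform delays. We show that the answer depends on what determines the delays. If they come from a hierarchical network whose clusters have equal size on each level, we obtain an $O(\log^7 n)$-approximation of the makespan for $n$ jobs, for any number of levels. The algorithm lets every job pass weight to its predecessors and groups the jobs by the weight they collect. If the delays depend on the precedence arcs, we rule out a factor of $2^{\log^{1-\varepsilon} n}$, even for unit jobs, unless NP has quasi-polynomial algorithms.

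## 1 Introduction

In scheduling with communication delays, a job that runs on a different machine than one of its predecessors has to wait for that predecessor's result. The approximability of this model is one of the ten open problems of Schuurman and Woeginger [17]. Most of what is known concerns a single delay $c$ for all transfers, denoted $\mathrm P\mid \text{prec}, c\mid C_{\max}$. We consider the two basic kinds of non-uniform delays: those that depend on the pair of machines, and those that depend on the pair of jobs, $\mathrm P\mid\text{prec},c_{jk}\mid C_{\max}$. Jobs may be neither preempted nor duplicated.

For a uniform delay and $m$ machines, Davies et al. [4] gave an $O(\log c\cdot\log m)$-approximation, and Maiti et al. [10] independently obtained a polylogarithmic factor. Rajaraman, Stalfa, and Yang [15] extended polylogarithmic guarantees to certain additive non-uniform delays. We know of no such guarantee for hierarchies of cores, servers, and racks with arbitrarily many levels. Solving one level at a time would lose a polylogarithmic factor per level. For arc-dependent delays, Davies et al. [3] proved a factor of $\log^{1-\varepsilon}n$ to be hard, by a reduction from scheduling with preassigned machines. The unit-length case of the latter problem was recently studied by Guruswami, Ren, and Tang [5]. To our knowledge, a polylogarithmic approximation has not been excluded so far.

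We give a polylogarithmic approximation for hierarchical networks. Its factor is $O(\gamma\log^7n)$, where $\gamma$ is the largest ratio between the sizes of two balls of equal radius. Thus $\gamma=1$ if the clusters on each level have equal size, and also for tori and hypercubes. The guarantee extends to every metric, provided that the precedence graph has a unique source or sink or that the diameter is at most the optimal makespan. For arc-dependent delays we show that no polylogarithmic approximation exists under a standard assumption. Table 1 summarizes the results.

**Table 1.** Old and new bounds for the makespan with non-uniform delays

| | old | new |
|---|---|---|
| hierarchical networks | no polylogarithmic factor known | $O(\gamma\log^7 n)$ |
| any metric, unique source or sink | no polylogarithmic factor known | $O(\gamma\log^7 n)$ |
| hardness, arc-dependent delays | $\log^{1-\varepsilon}n$ [3] | $2^{\log^{1-\varepsilon}n}$ |

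Our algorithm has some resemblance to the approach of Jäger and Warode [7] to scheduling without delays. They let every waiting job hand its weight to a predecessor and build a virtual schedule from the collected weights. They then bound completion times by a load term plus a chain term. In our algorithm, a label accounts for chains and communication, and a job hands a unit of weight to *all* its predecessors with similar labels. Comparable jobs that collect almost the same weight must collect it from almost the same jobs. This yields clusters that are small enough to be executed in one region of the network. We form such clusters at every time scale and let each of them make a random move in space and time. The main point is that the losses of the scales add up instead of multiplying.

Several ingredients come from earlier work. The labels generalize the lower bound of Papadimitriou and Yannakakis [14]. Maiti et al. [10] combined classes of nearly equal counts with ball growing [1] in order to remove duplicated jobs. Section 3 adapts their argument, with collected weights in place of numbers of copies. Random delays are due to Leighton, Maggs, and Rao [9], and delays summed over several scales appear in [16]. The conversion of the virtual schedule follows Shmoys, Stein, and Wein [18]. The hardness proof combines the device of tying jobs together by huge delays [3] with the hardness construction for label cuts [19].

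**Further related results.** With duplication and arbitrarily many machines, a $2$-approximation is known [14]. With duplication, unit jobs, and a uniform delay on $m$ machines, Lepère and Rapine [11] achieved $O(\log c/\log\log c)$. Constant factors are known for small delays [13] and for certain two-level hierarchies with unit data [2]. The lower bound in [3] rests on the hardness of job shop scheduling [12].

**Structure of the paper.** Section 2 introduces the model and the labels. Section 3 forms the clusters, and Section 4 schedules them in the network. Section 5 derives the approximation algorithms, including one for the total weighted completion time. Section 6 treats arc-dependent delays.

## 2 Preliminaries and Notation

We are given jobs $N=\{1,\dots,n\}$, $n\ge2$, with processing times $p_j>0$ and an acyclic precedence graph $(N,A)$. We write $j\prec k$ if $k\neq j$ is reachable from $j$, and $j\preceq k$ if $j=k$ is allowed. For numbers $s_j$ and $K\subseteq N$ let $s(K):=\sum_{j\in K}s_j$.

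The set $M$ of $m$ identical machines carries a metric $\rho$. A schedule gives each job a machine $\sigma(j)$ and a completion time $C_j\ge p_j$. Jobs on the same machine must not overlap, and
$$C_k-p_k\;\ge\;C_j+\rho\bigl(\sigma(j),\sigma(k)\bigr)\tag{1}$$
must hold for all $(j,k)\in A$. By the triangle inequality, (1) then holds for all $j\prec k$. The network is *hierarchical* if $\rho(i,i'')\le\max\{\rho(i,i'),\rho(i',i'')\}$ for all machines $i,i',i''$.

Let $\Delta$ be the diameter of the network. Let $V^+(\lambda)$ and $V^-(\lambda)$ be the largest and smallest number of machines in a closed ball of radius $\lambda$, and let $\gamma:=\max_\lambda V^+(\lambda)/V^-(\lambda)$. For $\lambda>0$ choose a maximal set of centers with pairwise distances larger than $2\lambda$, and assign each machine to a nearest center. This gives a partition $\mathcal P(\lambda)$ of $M$ whose parts have diameter at most $4\lambda$. Each part contains the ball of radius $\lambda$ around its center, and hence at least $V^-(\lambda)$ machines.

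The following definitions refer to a *horizon* $T>0$. Let $L:=\lceil\log_2n\rceil+2$, and choose the unit of time so that $T=2^{L-2}\ge n$. Let $\hat p_j$ be the smallest of the numbers $1,2,4,\dots$ that is at least $p_j$. Then $\hat p_j\le2p_j+1$. We write $\hat p_\lambda(K):=\sum_{j\in K}\min\{\hat p_j,\lambda\}$.

Going through the jobs in topological order, define the *label* $\tau_k$ as the smallest $t\ge\hat p_k$ with
$$t\ge\tau_j+\hat p_k\qquad\text{for all }j\prec k,\tag{2}$$
$$\hat p_\lambda\bigl(\{k\}\cup\{j\prec k\mid\tau_j>t-\lambda\}\bigr)\le2\lambda V^+(\lambda)\qquad\text{for }\lambda=1,2,4,\dots,2^L.\tag{3}$$
Both conditions hold for large $t$ and remain true when $t$ grows. The smallest such $t$ has the form $\hat p_k$, $\tau_j+\hat p_k$, or $\tau_j+\lambda$. Hence the labels are integers and can be computed in polynomial time.

*Example 1.* Take $41$ machines at mutual distance $8$ and $40$ independent unit jobs that all precede one further unit job $k$. Let $T=64$. The $40$ jobs have label $1$, and (3) with $\lambda=4$ yields $\tau_k=5$. The longest chain has length $2$, whereas the optimal makespan is $10$.

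**Lemma 2.1.** *If some feasible schedule completes job $k$ by time $T$, then $\tau_k<2^L$.*

*Proof.* Keep the machine assignment and the order on each machine. Use the processing times $\hat p$ and start every job as early as possible. The new completion time $\hat C_k$ is the length of a longest path to $k$ along precedence arcs and machine orders, where processing times and delays are counted. Such a path contains at most $n$ jobs and had length at most $T$ before the rounding. Hence $\hat C_k\le2T+n<2^L$.

We show $\tau_j\le\hat C_j$ for all jobs $j$ by induction along the precedence order. It suffices to verify (2) and (3) for $j$ with $t=\hat C_j$. Condition (2) follows from (1) and the induction hypothesis. Every job counted in (3) completes in $(t-\lambda,t]$, again by the induction hypothesis. By (1), it runs on one of the at most $V^+(\lambda)$ machines within distance $\lambda$ of $\sigma(j)$. On each of these machines, all such jobs except the first are processed entirely inside this interval. Each machine therefore contributes at most $2\lambda$. ∎

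## 3 Clusters from Collected Weights

Let $B\subseteq N$. We partition $B$ into *clusters* and arrange these in few *layers*, so that results only have to be sent from earlier to later layers. Let $S(j):=\{k\in B\mid j\preceq k\}$. If every job of $B$ passes one unit of weight to itself and to each of its predecessors in $B$, then job $j$ collects $\omega(j):=|S(j)|$.

Let $\eta:=1/(2\lceil\log_2n\rceil)$. In Algorithm 1, ${\downarrow}K$ denotes $K$ together with its predecessors in the current set $R$. Likewise, ${\uparrow}K$ denotes $K$ together with its successors in $R$.

> **Algorithm 1.** Clusters and layers of a job set $B$
>
> For $g=\lfloor\log_{1+\eta}n\rfloor,\dots,0$, let $U\gets\{j\in B\mid\lfloor\log_{1+\eta}\omega(j)\rfloor=g\}$. While $U\neq\emptyset$, open a new layer, set $R\gets U$, and repeat the following until $R=\emptyset$:
>
> 1. Choose any $c\in R$ and set $K\gets{\downarrow}\{c\}$.
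> 2. While $|{\uparrow}K|>2|K|$, set $K\gets{\downarrow}{\uparrow}K$.
> 3. Make $K$ a cluster of the current layer. Set $U\gets U\setminus K$ and $R\gets R\setminus{\uparrow}K$.

*Example 2.* Let $B=N=\{1,2,3,4\}$ with arcs $(1,3)$, $(2,3)$, $(2,4)$. The collected weights are $2,3,1,1$. The first layer consists of the cluster $\{2\}$, the second of $\{1\}$, and the third of $\{3\}$ and $\{4\}$.

**Lemma 3.1.** *Algorithm 1 uses at most $Q$ layers, where $Q\in O(\log^3n)$ depends only on $n$. Moreover:*

1. *If $j\prec k$ lie in different clusters, then the layer of $j$ is earlier than that of $k$.*
2. *For all numbers $s_j\ge0$, every cluster $K$ satisfies $s(K)\le2\max_{k\in B}s(\{j\in B\mid j\preceq k\})$.*

*Proof.* At least half of the jobs removed from $R$ in step 3 join a cluster, so every layer at least halves $U$. There are $O(\log^2n)$ values of $g$, which gives the bound on the number of layers.

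Let $j\prec k$ lie in different clusters. Since $\omega(j)>\omega(k)$, the first claim is clear if the two jobs belong to different values of $g$. Otherwise, note that $R$ is always closed under taking predecessors in $U$, because only sets closed under successors are removed from $R$. Hence $k$ cannot join a cluster before $j$, as that cluster would contain $j$. Once $j$ has joined a cluster, $k$ is no longer in $R$. So $k$ is placed in a later layer.

For the second claim, let $K$ be grown from $c$, and let $z:=(1+\eta)^g$. If $j\prec k$ both belong to $U$, then $S(k)\subseteq S(j)$ and
$$|S(j)\setminus S(k)|=\omega(j)-\omega(k)\le\eta z.$$
Thus passing to a successor loses at most $\eta z$ elements of $S(c)$, and passing to a predecessor loses none. Every iteration of step 2 more than doubles $|K|$, so there are at most $\log_2n$ iterations. Consequently, every $j\in K$ satisfies $|S(c)\setminus S(j)|\le z/2\le|S(c)|/2$. In other words, at least half of the jobs in $S(c)$ pass weight to $j$. Double counting gives
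$$\frac{|S(c)|}2\,s(K)\le\sum_{j\in K}s_j\,|S(j)\cap S(c)|\le\sum_{k\in S(c)}s(\{j\in B\mid j\preceq k\}),$$
which implies the claim. ∎

We number the layers $0,1,\dots,Q-1$. If no two jobs of $B$ are comparable, then all clusters are singletons.

## 4 Scheduling in a Network

Let $J\subseteq N$. The *components* of $J$ are the connected components of the graph on $J$ that joins comparable jobs. At level $\ell\in\{0,\dots,L\}$, we cut $J$ into *bands*, namely the sets on which $\lfloor\tau_j/2^\ell\rfloor$ is constant. We apply Algorithm 1 to each band and set
$$q_\ell(j):=Q\lfloor\tau_j/2^\ell\rfloor+(\text{layer of }j\text{ in its band}).$$
The function $q_\ell$ is constant on each cluster. By (2) and Lemma 3.1, $j\prec k$ implies $q_\ell(j)\le q_\ell(k)$, with equality only if both jobs lie in the same cluster.

The *groups* of level $L+1$ are the components of $J$. For $\ell\le L$, the groups of level $\ell$ are the nonempty intersections of a group of level $\ell+1$, called the *parent*, with a cluster of level $\ell$. Let $G_\ell(j)$ be the group of level $\ell$ that contains $j$. By (2), no band of level $0$ contains two comparable jobs, so $G_0(j)=\{j\}$.

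Algorithm 2 first computes a virtual schedule, in which up to
$$\kappa:=\lceil8\gamma(2L+4)\ln(2n+1)\rceil\in O(\gamma\log^2n)$$
jobs may share a machine and an interval. It then converts this into an actual schedule. An interval is *dyadic* if it has the form $[a2^s,(a+1)2^s)$ with integers $a,s\ge0$. All random choices use fresh randomness.

> **Algorithm 2.** Scheduling a job set $J$ in a network
>
> *Compute virtual schedule*
>
> 1. Every group $G$ of level $L+1$ draws a machine $\mu(G)$ uniformly from $M$.
> 2. For $\ell=L,\dots,0$, every group $G$ of level $\ell$ draws $\mu(G)$ uniformly from the part of $\mathcal P(2^{\ell+1})$ that contains the machine of its parent. It also draws $\delta(G)$ uniformly from $\{0,\dots,2^\ell-1\}$.
> 3. For $j\in J$ set $\sigma(j)\gets\mu(G_0(j))$ and
> $$\theta_j\gets2\tau_j+\sum_{\ell=0}^L\Bigl(34\cdot2^\ell q_\ell(j)+\delta\bigl(G_\ell(j)\bigr)\Bigr).$$
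> Let $I_j$ be the last dyadic interval of length $\hat p_j$ that ends by time $\theta_j$.
> 4. If more than $\kappa$ jobs have the same pair $(\sigma(j),I_j)$, start again.
>
> *Compute actual schedule*
>
> 5. List the dyadic intervals of length at most $2^L$ that start by time $\max_j\theta_j$. Order them by left endpoint, with longer intervals first in case of ties.
> 6. Give each listed interval $I$, in this order, a block of $\kappa|I|$ time units. In this block, every machine processes its jobs with $I_j=I$ one after another.

**Theorem 4.1.** *Suppose that*

- (a) $\tau_j<2^L$ *for all* $j\in J$,
- (b) $p(J)\le mT$,
- (c) $p(K)\le T\,V^+(T)$ *for every component $K$ of $J$.*

*Then Algorithm 2 computes, in expected polynomial time, a schedule for $J$ of makespan $O(\gamma\log^7n)\cdot T$ that satisfies* (1) *for all $j\prec k$ in $J$.*

Note that $\theta_j\ge2\tau_j\ge2\hat p_j$. Hence $I_j$ exists and is contained in $[\theta_j-2\hat p_j,\theta_j]$. By (a), its length is less than $2^L$. We first show that the virtual schedule leaves enough time for communication.

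**Lemma 4.2.** *For $j\prec k$ in $J$, the interval $I_k$ starts at least $\rho(\sigma(j),\sigma(k))$ time units after $I_j$ ends.*

*Proof.* The two jobs share their group of level $L+1$ but not their group of level $0$. Let $\ell$ be the largest level with $G_\ell(j)\ne G_\ell(k)$. Above level $\ell$, the summands of $\theta_j$ and $\theta_k$ agree. At level $\ell$ the jobs lie in different clusters, so $q_\ell(k)\ge q_\ell(j)+1$. At every lower level $\ell'$ we have $q_{\ell'}(k)\ge q_{\ell'}(j)$. Together with (2), this gives
$$\theta_k-\theta_j\ge2\hat p_k+34\cdot2^\ell-\sum_{\ell'\le\ell}2^{\ell'}\ge2\hat p_k+32\cdot2^\ell.$$
The gap between the two intervals is therefore at least $32\cdot2^\ell$.

Both $\sigma(j)$ and $\sigma(k)$ are reached from $\mu(G_{\ell+1}(j))$ by one move at each level $\ell'\le\ell$. Such a move has length at most $4\cdot2^{\ell'+1}$. Hence each of the two machines is within distance $16\cdot2^\ell$ of the common starting machine. ∎

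Next we bound the congestion. A group of level $\ell$ has little work compared with the range of machines and times over which its subgroups are spread. Its random choice thus has little influence on any one machine and interval.

**Lemma 4.3.** *Each execution of step 4 causes a restart with probability at most $1/2$.*

*Proof.* Every group $G$ of level $\ell\le L+1$ satisfies
$$\hat p_{2^\ell}(G)\le4\cdot2^\ell\,V^+(2^\ell).\tag{4}$$
For $\ell\le L$, all predecessors of a job $k$ in its band have labels larger than $\tau_k-2^\ell$. So (4) follows from (3) and Lemma 3.1 with $s_j=\min\{\hat p_j,2^\ell\}$. For $\ell=L+1$, condition (c) gives $\hat p(G)\le2TV^+(T)+n\le3TV^+(T)$, which implies (4).

Fix a machine $i$ and a dyadic interval $I$. Let $X$ be the number of jobs with $\sigma(j)=i$ and $I_j=I$. For a group $G$ of level $\ell$, let $Y_G$ be the expected contribution of $G$ to $X$, conditioned on all choices at levels $\ell,\dots,L+1$. Let $X_\ell$ be the sum of $Y_G$ over all groups of level $\ell$, and let $X_{L+2}:=\mathbb E[X]$. Then $X_0=X$. Given the choices above level $\ell$, the variables $Y_G$ of level $\ell$ are independent, and their expectations sum to $X_{\ell+1}$.

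We claim that $Y_G\le b:=8\gamma$. This is clear at level $0$, so let $\ell\ge1$ and $j\in G$. The group $G_{\ell-1}(j)$ draws its machine uniformly from at least $V^-(2^\ell)$ machines. Each later move redraws the machine uniformly within a part of a fixed partition, which cannot increase the largest probability of any machine. So the conditional probability of $\sigma(j)=i$ is at most $1/V^-(2^\ell)$.

Independently of the machines, $\theta_j$ contains a summand that is uniform on $2^{\ell-1}$ consecutive integers. The event $I_j=I$ occurs for at most $\hat p_j$ values of $\theta_j$. By (4),
$$Y_G\le\sum_{j\in G}\frac{\min\{1,\hat p_j/2^{\ell-1}\}}{V^-(2^\ell)}\le\frac{2\,\hat p_{2^\ell}(G)}{2^\ell\,V^-(2^\ell)}\le8\gamma.$$
Similarly, $\sigma(j)$ is unconditionally uniform on $M$, and the summand of level $L$ is uniform on $2^L$ integers. Hence (b) gives
$$\mathbb E[X]\le\frac{\hat p(J)}{m2^L}\le\frac{2mT+n}{4mT}\le1.$$

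Let $\beta_\ell:=1/(2L+4-\ell)$ for $0\le\ell\le L+2$. For $\ell\le L+1$ we have $e^{\beta_\ell}-1\le\beta_\ell/(1-\beta_\ell)=\beta_{\ell+1}$. By convexity,
$$e^{\beta_\ell y}\le1+\beta_{\ell+1}y\qquad\text{for }y\in[0,1].$$
We apply this to the conditionally independent variables $Y_G/b$ and obtain
$$\mathbb E\bigl[e^{\beta_\ell X_\ell/b}\bigr]\le\mathbb E\bigl[e^{\beta_{\ell+1}X_{\ell+1}/b}\bigr].$$
Chaining these inequalities and using $\mathbb E[X]\le 1$ yields
$$\mathbb E\bigl[e^{\beta_0X/b}\bigr]\le e^{\mathbb E[X]/2}\le1+\mathbb E[X].$$
By Markov's inequality and the choice of $\kappa$,
$$\Pr[X>\kappa]\le\frac{\mathbb E[X]}{e^{\beta_0\kappa/b}-1}\le\frac{\mathbb E[X]}{2n}.$$
The expectations $\mathbb E[X]$ sum to $|J|\le n$ over all pairs $(i,I)$. A union bound completes the proof. ∎

We can now prove Theorem 4.1. By Lemma 4.3, at most two attempts are needed in expectation. After a successful attempt, the jobs of each machine fit into their blocks.

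Let $j\prec k$, and let $g\geq 0$ be the gap between $I_j$ and $I_k$. The block of $I_j$ precedes that of $I_k$. The blocks of the $g$ unit intervals in the gap lie between them, and each has length $\kappa\ge1$. So (1) follows from Lemma 4.2.

Finally, (a) gives $q_\ell(j)<Q\,2^{L-\ell}$, and hence $\max_j\theta_j\in O(QL2^L)$. There are $L+1$ interval lengths, so the makespan is at most
$$\kappa\,(L+1)\bigl(\max_j\theta_j+2^L\bigr)\in O(\kappa\,QL^2)\cdot T\subseteq O(\gamma\log^7n)\cdot T.$$
The number of listed intervals is polynomial in $n$, so every step takes polynomial time. This concludes the proof of Theorem 4.1. ∎

## 5 Approximation Algorithms

**Makespan.** We try the horizons $T=2^h\max_jp_j$ for $h=0,1,\dots$. We apply Algorithm 2 to $J=N$ for the first horizon that satisfies (a)–(c). Every $T\ge p(N)$ does so, by Lemma 2.1 for a schedule on one machine.

**Corollary 5.1.** *This algorithm runs in expected polynomial time and returns a schedule of makespan $O(\gamma\log^7n)\cdot(\mathrm{OPT}+\Delta)$. The makespan is $O(\gamma\log^7n)\cdot\mathrm{OPT}$ if the network is hierarchical, or if every component of $N$ has a unique source or a unique sink.*

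*Proof.* Since $\max_jp_j\le\mathrm{OPT}$, it suffices to identify a range of horizons that satisfy (a)–(c). Let $T\ge\mathrm{OPT}$. Then (a) holds by Lemma 2.1, and (b) is clear. If $T\ge\Delta$, then $V^+(T)=m$, so (c) follows from (b). This proves the first statement.

In an optimal schedule, comparable jobs run on machines at distance at most $T$. In a hierarchical network, this implies that each component runs inside one ball of radius $T$. The same holds in any network if the component contains a job that is comparable to all its other jobs. In both cases (c) holds for every $T\ge\mathrm{OPT}$. ∎

**Total weighted completion time.** Let weights $w_j\ge0$ be given. Jäger and Warode [7] show that their weighted round-robin rule, followed by list scheduling, is a polynomial-time $2$-approximation for $1\mid\text{prec}\mid\sum w_jC_j$. We apply it to a single machine of speed $m$ without delays and obtain completion times $C'_j$.

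Let $C^*_j$ be the completion times of an optimal schedule in the network, and let $\mathrm{OPT}=\sum_jw_jC_j^*$. Processing the jobs on the fast machine in this order completes each job $j$ by time $C^*_j$. Hence $\sum_jw_jC'_j\le2\,\mathrm{OPT}$.

We combine these times with the labels by the usual doubling technique [6]. Let $T_h:=2^h\max\{\Delta,\min_jp_j\}$. Put job $j$ into the first batch $h\geq 0$ for which $C'_j\le T_h$ and its label for horizon $T_h$ is less than $2^L$. Schedule the batches in order by Algorithm 2, with $\Delta$ units of idle time between them.

**Corollary 5.2.** *In every network, this algorithm computes in expected polynomial time a schedule with*
$$\sum_jw_jC_j\in O(\gamma\log^7n)\cdot\bigl(\mathrm{OPT}+\Delta\,w(N)\bigr).$$

*Proof.* Both conditions for joining a batch are inherited by predecessors. So no job is in an earlier batch than one of its predecessors, and the idle times ensure (1) across batches.

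Batch $h$ satisfies (a) by definition and (b) because its jobs have $C'_j\le T_h$. It satisfies (c) because $T_h\ge\Delta$. By Theorem 4.1 and a geometric sum, it is finished by time $O(\gamma\log^7n)\cdot T_h$. By Lemma 2.1, the batch $h$ of job $j$ satisfies $T_h\le\Delta+2C'_j+2C^*_j$. Multiplying by $w_j$ and summing proves the claim. ∎

## 6 Delays That Depend on the Arcs

In this section every arc $(j,k)\in A$ has its own delay $c_{jk}\ge0$. If $j$ and $k$ run on different machines, then $k$ may start no earlier than $C_j+c_{jk}$.

We reduce from MinRep. An instance consists of a bipartite graph on the vertices $\{1,\dots,h\}$. Both sides are partitioned into classes, and each nonempty set of all edges between two classes is called a *superedge*. A *cover* is a vertex set that contains both ends of at least one edge of every superedge. Kortsarz [8] proved that, for every $\varepsilon>0$, the minimum size of a cover cannot be approximated within $2^{\log^{1-\varepsilon}h}$ in polynomial time unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\operatorname{polylog}n})$.

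**Theorem 6.1.** *Let $\varepsilon\in(0,1)$. Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\operatorname{polylog}n})$, there is no polynomial-time $2^{\log^{1-\varepsilon}n}$-approximation for $\mathrm P\mid\mathrm{prec},p_j=1,c_{jk}\mid C_{\max}$, even if $m=n$.*

*Proof.* We first build an auxiliary graph of *sites* and colored *links*. It has a hub and $h$ terminals. For every terminal and every superedge $\{e_1,\dots,e_r\}$, a separate path with $r$ segments joins the hub to the terminal. The $i$-th segment consists of two parallel links, whose colors are the two ends of $e_i$.

Suppose that all links with colors in a set $X$ are deleted. If $X$ is a cover, every path is broken, so no two terminals remain connected. Otherwise, the paths of some superedge survive, so all terminals remain connected.

Let $z\in\{1,\dots,h\}$ be a guess of the minimum size of a cover. We create the following unit jobs:

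- an *anchor* for every site,
- a *sender* $a_e$ and a *receiver* $b_e$ for every link $e$,
- *barriers* $y_0,\dots,y_h$.

Let $c$ be the number of these jobs, and let $\Lambda:=hzc$. In addition, the anchor of each terminal is preceded by a chain of $zc$ unit jobs. All arcs of this chain, including the arc to the anchor, have delay $\Lambda$. Consecutive barriers are joined by arcs with delay $0$. For every link $e=uv$ of color $x$, we add

- arcs with delay $\Lambda$ from the anchor of $u$ to $a_e$ and from the anchor of $v$ to $b_e$,
- the arc $(a_e,b_e)$ with delay $c$,
- the arcs $(y_{x-1},a_e)$ and $(b_e,y_x)$ with delay $0$.

The resulting graph is acyclic, and its size $n$ is polynomial in $h$.

Assume that $X$ is a cover of size $z$. Use one machine for each connected component that remains after deleting the links with colors in $X$. This machine receives the anchors of its sites and all jobs tied to them by delay $\Lambda$. The barriers are placed arbitrarily. The chains lie on different machines and run in parallel in time $zc$.

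The other $c$ jobs then run one at a time, beginning with the anchors and $y_0$. For $x=1,\dots,h$ we run the senders of color $x$, wait $c$ time units if $x\in X$, and then run the receivers of color $x$ and $y_x$. For $x\notin X$, each sender shares its machine with its receiver. The schedule is thus feasible, and its makespan is at most $2zc+c\le3zc$.

Conversely, consider a schedule with makespan $C<\Lambda$. Every arc with delay $\Lambda$ has both ends on the same machine. Let $X$ be the set of colors of links whose two anchors are on different machines. For every $x\in X$, at least $c$ time units pass between $y_{x-1}$ and $y_x$. Hence $|X|\le C/c$. If $X$ were not a cover, then the anchors of all terminals, and with them all $h$ chains, would share one machine. This would give $C\ge hzc=\Lambda$. So $X$ is a cover.

Now suppose that an $\alpha$-approximation with $\alpha=2^{\log^{1-\varepsilon}n}$ exists. For large $h$ we have $3\alpha\le2^{\log^{1-\varepsilon/2}h}<h$. For the correct guess $z$, the algorithm returns a schedule of makespan at most $3\alpha zc<\Lambda$, from which we obtain a cover of size at most $3\alpha z$. Trying all guesses and keeping the smallest cover found contradicts the hardness of MinRep. ∎

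## 7 Conclusion

The two kinds of non-uniform delays behave very differently. Delays on the arcs exclude every polylogarithmic approximation, unless NP has quasi-polynomial algorithms. Delays from a hierarchical network with clusters of comparable size admit one, however many levels the network has.

Our results do not cover all networks. The guarantee grows linearly with $\gamma$, so hierarchies with very unequal clusters remain open. The additive term in the diameter remains for the makespan in non-hierarchical networks with general precedence graphs, and for the total weighted completion time in all networks. We also do not know whether the exponent $7$ can be brought close to the bound for a uniform delay.
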